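\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\py}{\mathbf{P}}
\newcommand{\ey}{\mathbf{E}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\df}[1]{{\bfseries\boldmath #1}}

\begin{document}

\title{A Short Construction of Percolating Hard Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cotar, Holroyd and Revelle proved that in dimension $d\ge 45$ the points
of a Poisson process can be given radii, in a translation-invariant way,
so that the resulting spheres do not overlap and yet form an unbounded
cluster. We give a simpler proof, which works for all $d\ge 20$.
\end{abstract}

\section{Introduction}

We use the terminology of \cite{CHR}. A \df{sphere process} is a simple
point process $\Lambda$ on $\R^d\times[0,\infty)$, an atom $(x,r)$ being
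regarded as the closed ball with centre $x$ and radius $r$. It is
\df{Poisson} if its centres form a homogeneous Poisson process, and
\df{hard} if almost surely $|x-y|\ge r+s$ for all distinct atoms $(x,r)$
and $(y,s)$. Write $\Lambda+z$ for the result of moving every centre by
$z\in\R^d$. The process is \df{invariant} if this never changes its law.
A \df{cluster} is a connected component of the union of the balls, and
$\Lambda$ \df{percolates} if some cluster is unbounded.

\begin{thm}\label{main}
In every dimension $d\ge 20$ there is an invariant Poisson hard sphere
process that percolates almost surely.
\end{thm}

The question of existence was raised by H\"aggstr\"om and Meester
\cite{HM}, who showed that one natural candidate, the lily-pond model,
does not percolate. (See \cite{LP} for more on that model.) Cotar,
Holroyd and Revelle \cite{CHR} observed that percolation is impossible
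for $d=1$, and proved Theorem~\ref{main} for $d\ge45$. We know of no
other proof.

The constants below are chosen for ease of checking. A remark at the end
of Section~\ref{proof} lowers $20$ to $17$, and one at the end of
Section~\ref{stat} removes the spheres of radius zero.

The outline of our argument is that of \cite{CHR}. Spheres are added one
at a time in cylindrical cells indexed by a planar lattice, and the
growth is compared with site percolation. This is done in many parallel
layers, and a random translation followed by a weak limit gives
invariance. In \cite{CHR} each new sphere must touch a designated parent
and be shielded from all other attempts. That calls for a subdivided
hexagonal lattice, thin cells, a special order of exploration, and a
delicate comparison of volumes of intersections of balls with cylinders.

Three changes let us do without these. First, the radius of a new sphere
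is simply the distance from its centre to the union of the earlier
spheres. (This rule is familiar from random Apollonian packing; see
\cite{DW,Au}.) Touching and non-overlap are then automatic, and the only
volume bound needed follows from the fact that distance is a Lipschitz
function. Second, we stop looking at a region as soon as we see a Poisson
point in it. A failed attempt then reveals at most two points, which
later attempts can afford to avoid. Third, we grow inwards from the
boundary of a finite square. This makes the construction in each layer
finite, and removes the need for uniqueness of the infinite cluster, the
Harris--FKG inequality and densities of random sets.

For $k\ge1$, a \df{$k$-chain starting at $x_0$} is a sequence of spheres
$(x_0,r_0),\dots,(x_k,r_k)$ whose centres are pairwise at distance at
least $1$, with $|x_i-x_{i-1}|=r_i+r_{i-1}$ for $1\le i\le k$. The
construction yields the following non-invariant statement.

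\begin{thm}\label{finite}
Let $d\ge20$. There are Poisson hard sphere processes
$\Gamma_1,\Gamma_2,\dots$, with a common intensity and with radii at most
$5$, that have the following property. For each $\epsilon>0$ there is
$R<\infty$ such that
\[
\py\big(\Gamma_n\text{ has a $k$-chain starting within distance $R$ of }u\big)
\ge 1-\epsilon
\]
for all $n,k\ge1$ and all $u\in\R^d$ with $|u_1|,|u_2|\le n-10k-1$.
\end{thm}

Section~\ref{construction} defines $\Gamma_n$, Section~\ref{proof} proves
Theorem~\ref{finite}, and Section~\ref{stat} passes to the limit to
obtain Theorem~\ref{main}.

\section{Construction}\label{construction}

Write $B_m(x,r)$ for the open ball in $\R^m$, and $B=B_d$. Let $\leb$ be
Lebesgue measure, $\omega_m$ the volume of the unit ball in $\R^m$, and
$\rho(y,A)$ the distance from a point $y$ to a set $A$, with
$\rho(y,\emptyset)=\infty$. Put
\[
V=\leb B(0,5)=\omega_d5^d,\qquad \lambda=\frac1{10V},\qquad C=5000,
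\]
and let $\Pi$ be a Poisson process of intensity $\lambda$ in $\R^d$.
Almost surely no two of its points have the same last coordinate, and we
assume this throughout.

We examine $\Pi$ only by searches, keeping track of an \df{explored}
region that is initially empty. To \df{search} a bounded Borel set, let
$T$ be its unexplored part. If $T$ contains no Poisson point, all of $T$
becomes explored. Otherwise the Poisson point $y\in T$ with least last
coordinate is \df{found}, and only
\[
T_y=\{x\in T: x_d\le y_d\}
\]
becomes explored. Thus every Poisson point in the explored region has
been found.

\subsection*{First Layer}

Fix $n\ge1$. A \df{site} is a vertex $v$ of the square lattice $\Z^2$
with $\|v\|_\infty\le n$. Its \df{cell} is
\[
W(v)=Q(v)\times B_{d-2}(0,C),\qquad\text{where } Q(v)=v+[0,1)^2 .
\]
To begin, declare each boundary site $v$ (one with $\|v\|_\infty=n$) to be
\df{good}, and place a closed ball of radius $5$ at the point
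$(v,0)\in W(v)$. These balls are called \df{seeds}. They may overlap one
another, and will be discarded at the end.

As long as some untested non-boundary site has a good neighbour, take the
lexicographically first such site $v$ and \df{test} it as follows. Let
$A$ be the union of the balls placed so far, including the seeds, and let
$Z$ be the set of points found so far. Define
\begin{equation}\label{S}
S=\big\{y\in W(v):\ \tfrac92\le\rho(y,A)\le5,\ \ \rho(y,Z)\ge5\big\}.
\end{equation}
\begin{enumerate}
\item[(a)] Search $S$. If no point is found, the test fails.
\item[(b)] If a point $y$ was found in (a), search $B(y,5)$. If this finds
a point, the test fails. Otherwise it succeeds: declare $v$ good, and
place the closed ball with centre $y$ and radius $\rho(y,A)$.
\end{enumerate}
No site is tested twice, so the procedure ends. Each test has the
following properties.
\begin{enumerate}
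\item[(i)] \emph{At the start of the test, $S$ is unexplored.} Indeed,
each earlier search was of a subset of another cell, or of a ball
$B(z,5)$ with $z\in Z$.
\item[(ii)] \emph{If the test succeeds, $y$ is the only Poisson point in
$B(y,5)$.} Indeed, this ball ends up fully explored, and it contains no
point of $Z$.
\item[(iii)] \emph{The new ball has radius in $[\frac92,5]$, overlaps no
earlier ball, and touches at least one.} This is immediate from the
choice of its radius.
\end{enumerate}

\subsection*{Subsequent Layers}

All the searches and balls above lie in $\R^2\times B_{d-2}(0,C+5)$. The
translates of this set by the vectors of $\{0\}^2\times(2C+10)\Z^{d-2}$
are disjoint, and we call them \df{layers}. Run a translated copy of the
procedure in each layer. The copies are independent.

\subsection*{Definition of $\Gamma_n$}

Discard the seeds, keep the other balls in all layers, and give radius
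zero to every remaining point of $\Pi$. The resulting sphere process
$\Gamma_n$ has centres $\Pi$ and radii at most $5$. By (ii) and (iii) it
is hard.

\section{Proof of Construction}\label{proof}

The three lemmas of this section concern the first layer.

\subsection*{Percolation}

Let $\theta$ be the probability that the origin lies in an infinite open
cluster in site percolation on $\Z^2$ with parameter $7/8$. We use the
fact that $\theta>0$. The elementary Peierls argument bounds the critical
probability by $6/7$, and Wierman \cite{Wi} proved that it is less than
$0.68$. The next lemma is a standard coupling; compare
\cite[Lemma~1]{GM}.

\begin{lemma}\label{perc}
Suppose that each test succeeds with probability at least $7/8$,
conditional on the outcomes of the earlier searches. Then each site ends
up good with probability at least $\theta$.
\end{lemma}

\begin{proof}
Give the non-boundary sites independent uniform variables $\xi_v\in[0,1]$,
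independent of $\Pi$. If $v$ is tested, with conditional success
probability $p_v$, call it open when the test succeeds and
$\xi_v\le7/(8p_v)$. After the last test, go through the untested sites in
order, calling $v$ open when $\xi_v\le7/8$. At each stage the site
considered is determined by the past, and is open with conditional
probability exactly $7/8$. The sites are therefore open independently
with probability $7/8$.

Hence, with probability at least $\theta$, a given non-boundary site is
joined by an open path to a neighbour of the boundary. Every non-boundary
neighbour of a good site is eventually tested, and a tested open site is
good. By induction from the boundary, the whole path is good.
\end{proof}

\subsection*{Random points}

We need the following case of the strong Markov property of $\Pi$.

\begin{lemma}\label{markov}
Make finitely many searches, each of a set chosen measurably from the
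outcomes of the previous ones. Conditional on all the outcomes, the
restriction of $\Pi$ to the unexplored region is a Poisson process of
intensity $\lambda$ on that region.
\end{lemma}

\begin{proof}
By induction it suffices to treat one search of a fixed set $T$, for a
Poisson process on a fixed Borel set $D\supseteq T$. If nothing is found,
the claim is the independence of $\Pi|_T$ and $\Pi|_{D\setminus T}$.
Otherwise let $Y$ be the point found. The Mecke equation
$\ey\sum_{y\in\Pi}f(y,\Pi)=\lambda\int\ey f(y,\Pi\cup\{y\})\,dy$
(see \cite[Theorem~4.1]{LPbook}) gives, for measurable $g\ge0$,
\[
\ey\big[g(Y,\Pi|_{D\setminus T_Y});\,Y\text{ exists}\big]
=\lambda\int_T e^{-\lambda\leb T_y}\,\ey\, g(y,\Pi|_{D\setminus T_y})\,dy .
\]
This says that, given $Y=y$, the process on $D\setminus T_y$ has its
unconditional law.
\end{proof}

\subsection*{Volume bound}

\begin{lemma}\label{volume}
If $d\ge20$, then in every test the set $S$ in \eqref{S} satisfies
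$\leb S\ge40V$.
\end{lemma}

\begin{proof}
Let $v$ be the site being tested. Each site $w$ has contributed at most
one ball to $A$ and two points to $Z$, all within distance $5$ of $W(w)$.
If $\|w-v\|_\infty>10$, then $W(w)$ is at distance at least $10$ from
$W(v)$. So at most $21^2=441$ of the balls, and at most $882$ points of
$Z$, are at distance less than $5$ from $W(v)$. Call these \emph{near}.

Some neighbour of $v$ is good. Let its ball have centre $x$, and recall
that its radius is at least $\frac92$. After a rotation of the last $d-2$
coordinates, which preserves the cells, we may write
\[
x=(p,h,0)\in\R^2\times\R\times\R^{d-3},\qquad 0\le h<C .
\]
Let $G$ be the set of $u\in B_{d-3}(0,\sqrt{75})$ at distance at least $5$
from the projections onto $\R^{d-3}$ of all the near points. Then
\[
\leb G\ge\omega_{d-3}\big(75^{(d-3)/2}-882\cdot5^{d-3}\big).
\]
For $q\in Q(v)$ and $u\in G$, consider the line segment
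\[
I=\{q\}\times[-(C-1),\,C-1]\times\{u\}.
\]
It lies in $W(v)$, because $(C-1)^2+75<C^2$. By the choice of $u$, it is
at distance at least $5$ from $Z$.

Since $|q-p|^2\le2^2+1^2$, some point of $I$ is within distance
$\sqrt{5+1+75}=9$ of $x$, and at that point $\rho(\cdot,A)\le\frac92$. On
the other hand, the $5$-neighbourhood of a near ball covers a length of at
most $20$ in $I$, and $I$ is longer than $441\cdot20$. So
$\rho(\cdot,A)\ge5$ somewhere on $I$. As $\rho(\cdot,A)$ is $1$-Lipschitz,
it takes values in $[\frac92,5]$ on a subset of $I$ of length at least
$\frac12$. This subset is contained in $S$.

Integrating over $q$ and $u$, we get
\begin{equation}\label{bound}
\leb S\ \ge\ \tfrac12\leb G\ \ge\
\frac{\omega_{d-3}}{\omega_d}\cdot\frac{3^{(d-3)/2}-882}{250}\,V .
\end{equation}
The result follows, since $\omega_m$ is decreasing for $m\ge5$ and
$3^{17/2}>11300$.
\end{proof}

\subsection*{Proof of Theorem \ref{finite}}

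\begin{proof}
Condition on the searches preceding a test. By (i) and Lemmas
\ref{markov} and \ref{volume}, the test fails in (a) with probability
$e^{-\lambda\leb S}\le e^{-4}$. By Lemma~\ref{markov} again, it fails in
(b) with probability at most $\lambda V=1/10$. Since $e^{-4}+1/10<1/8$,
Lemma~\ref{perc} applies.

Choose $j$ with $(1-\theta)^j\le\epsilon$. Given $u\in\R^d$, let $v$ be
the vertex with $(u_1,u_2)\in Q(v)$. The layers are periodic and the cells
are bounded, so there is an $R$, depending only on $j$ and $d$, such that
$B(u,R)$ contains the cell of $v$ in at least $j$ layers. Suppose that
$|u_1|,|u_2|\le n-10k-1$. Then $v$ is a non-boundary site, and with
probability at least $1-\epsilon$ it is good in one of those layers.

In that case, start from its ball and use (iii) to move repeatedly to an
earlier ball touching the current one, until a seed is reached. The first
two coordinates of the initial centre are less than $n-10k$ in absolute
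value, and each move shifts the centre by at most $10$. So none of the
first $k+1$ balls is a seed. These balls are distinct, do not overlap,
and have radii at least $\frac92$, so they form a $k$-chain of $\Gamma_n$.
\end{proof}

\paragraph{Remark -- dimensions 17 to 19.}
The ratio $\omega_{m-1}/\omega_m=1/\int_{-1}^1(1-t^2)^{(m-1)/2}dt$
increases with $m$, and $\omega_{14}/\omega_{17}>4$. So \eqref{bound}
gives $\leb S\ge20V$ for all $d\ge17$. With $\lambda=3/(20V)$, a test then
fails with probability at most $e^{-3}+3/20<1/5$. By Wierman's bound we
may replace $7/8$ by $4/5$ throughout, and so Theorems \ref{main} and
\ref{finite} hold for $d\ge17$.

\section{Stationarization}\label{stat}

Let $\mathcal N$ be the Polish space of locally finite counting measures
on $\R^d\times[0,5]$, with the vague topology. A sequence of random
elements of $\mathcal N$ is tight provided that, for each compact set,
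their numbers of atoms in that set form a tight sequence
\cite[Lemma~16.15]{Ka}. Also, if $\mu_n\to\mu$ in $\mathcal N$, then the
atoms of $\mu$ are exactly the limit points of sequences of atoms of the
$\mu_n$, and each is a limit along the whole sequence.

\begin{proof}[Proof of Theorem \ref{main}]
Let $U_n$ be uniform on $[-n,n]^d$ and independent of $\Gamma_n$, and put
$\Lambda_n=\Gamma_n-U_n$. The centres of $\Lambda_n$ form a Poisson process
of intensity $\lambda$ for every $n$. Hence $(\Lambda_n)$ is tight, and a
subsequence converges in law to some $\Lambda$.

Forgetting the radii is a continuous map on $\mathcal N$, since $[0,5]$ is
compact. So the centres of $\Lambda$ are Poisson, and in particular
$\Lambda$ is simple. Having two distinct atoms with $|x-y|<r+s$ is an open
condition, so $\Lambda$ is hard by the Portmanteau theorem. For fixed
$z\in\R^d$, the total variation distance between the laws of $U_n-z$ and
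$U_n$ tends to $0$, and hence so does that between the laws of
$\Lambda_n+z$ and $\Lambda_n$. Translation by $z$ is continuous on
$\mathcal N$, so $\Lambda$ is invariant.

Now fix $\epsilon>0$, and take $R$ from Theorem~\ref{finite}. Let
$H_k\subseteq\mathcal N$ be the set of configurations having a $k$-chain
that starts at a point $x_0$ with $|x_0|\le R$. Such chains form a compact
subset of $(\R^d\times[0,5])^{k+1}$, so $H_k$ is closed. With probability
tending to $1$, the first two coordinates of $U_n$ are at most $n-10k-1$
in absolute value. Theorem~\ref{finite} and the Portmanteau theorem
therefore give
\[
\py(\Lambda\in H_k)\ \ge\ \liminf_{n\to\infty}\py(\Lambda_n\in H_k)
\ \ge\ 1-\epsilon .
\]
The sets $H_k$ decrease, so $\Lambda$ lies in all of them with probability
at least $1-\epsilon$. On this event, one of the finitely many centres
within distance $R$ of the origin starts arbitrarily long chains. Its
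cluster contains infinitely many Poisson points, and so is unbounded.
Since $\epsilon$ was arbitrary, $\Lambda$ percolates almost surely.
\end{proof}

\paragraph{Remark -- positive radii.}
As in \cite{CHR}, a small margin allows us to make every radius positive.
Let $d\ge20$, and in \eqref{S} require $\rho(y,A)\le4.98$ in place of
$\rho(y,A)\le5$. This multiplies the bound \eqref{bound} by $0.96$, which
still leaves $\leb S\ge40V$. All radii in $\Gamma_n$ are now at most
$4.98$, and by (ii) the centre of a sphere of positive radius is at
distance at least $5$ from all other centres. These conditions are closed,
so they hold for $\Lambda$. We may therefore replace each zero radius in
$\Lambda$ by the minimum of $0.02$ and half the distance to the nearest
other centre. The new process is still invariant and hard, and it
percolates.

\section*{Open Problems}

The following questions of \cite{CHR} are not settled by our argument.
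\begin{enumerate}
\item[(i)] Can a Poisson hard sphere process percolate in low dimensions?
The range left open here is $2\le d\le16$.
\item[(ii)] Can the radii in Theorem~\ref{main} be taken to be a
deterministic, translation-equivariant function of the Poisson process?
\end{enumerate}

\end{document}
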